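\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Normal zones and moderate deviations for multicolour urn models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The composition of a balanced P\'olya urn is asymptotically mixed normal once the random terms created by the large eigenvalues of its generating matrix have been subtracted. We determine how far into the tails this central limit theorem analogue, due to M\"uller, remains valid. The ratio of the true and the limiting tail probability tends to one in a zone of exponent $\min\{1/6,\,1/2-\alpha,\,(1-\beta)/2\}$, where $\alpha$ and $\beta$ are the largest real parts of the small and of the non-dominant normalised eigenvalues. For critical urns the zone is $o(\sqrt{\log n})$. The urn need be neither irreducible nor diagonalisable. Both bounds are attained, and we describe the correction that appears at the edge of the zone. We also prove a moderate deviation principle on all scales between the Gaussian and the linear one. In the critical case its speed differs from the one suggested by the central limit theorem.
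\end{abstract}

\noindent\textbf{MSC2020:} 60F10, 60F05, 60C05, 60G42.

\noindent\textbf{Keywords:} Generalised P\'olya urn, central limit theorem analogue, random centering, Cram\'er-type moderate deviations, Gaussian mixture, cyclic urn.

\section{Introduction}
Generalised P\'olya urns describe the growth of many random structures, search trees among them. The model treated here has $q\ge2$ colours, a deterministic initial composition $X_0\in\mathbb N_0^q$ and a \emph{generating matrix} $R\in\mathbb Z^{q\times q}$ whose columns all have the same sum $r\geq 1$. In each step a uniformly chosen ball is inspected, and if its colour is $j$, the $j$-th column of $R$ is added to the composition. We write $X_n$ for the composition after $n$ steps and put $H:=R/r$. The precise assumptions are (A1)--(A3) in Section~\ref{main}.

For an irreducible urn, $X_n$ is asymptotically normal if all eigenvalues of $H$ other than $1$ have real part at most $1/2$ \cite{AK,J}. Eigenvalues with larger real part produce random terms that exceed the order $\sqrt n$ \cite{J,Pou}. M\"uller \cite{M} showed for diagonalisable, possibly reducible $R$ that a mixed normal limit reappears when all these terms are subtracted. That is, for a certain random vector $\Xi$ and all $f\in\Rset^q$,
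\begin{equation}\label{clt}
Z_n:=X_n-\E[X_n]-n^H\Xi\qquad\text{satisfies}\qquad
S_n:=\frac{f^\top Z_n}{\sqrt{n\ell(n)}}\stackrel{\mathcal L}{\longrightarrow}S,
\end{equation}
where $S$ is centred normal with a random variance and $\ell(n)$ is $1$ or a logarithmic factor. Cyclic urns were treated by M\"uller and Neininger \cite{MN}. Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} have recently proved a theorem of this type, with Jordan blocks allowed, for irreducible multitype Crump--Mode--Jagers processes, and have applied it to urns.

These theorems concern $\Prob(S_n>x)$ for fixed $x$. We ask how fast $x$ may grow if the \emph{relative} error is still to vanish,
\begin{equation}\label{ratio}
\frac{\Prob(S_n>x)}{\Prob(S>x)}\longrightarrow1 .
\end{equation}
A range of $x$ on which \eqref{ratio} holds uniformly is called a \emph{normal zone}. For sums of bounded i.i.d.\ variables, Cram\'er's classical answer is $x=o(n^{1/6})$. For urns the answer depends on the spectrum. With $\lambda$ running through the eigenvalues of $H$, put
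\begin{gather*}
\alpha:=\max\bigl(\{0\}\cup\{\Re\lambda:\Re\lambda\le1/2\}\bigr),\qquad
\beta:=\max\bigl(\{0\}\cup\{\Re\lambda:\lambda\ne1\}\bigr),\\
\kappa:=\min\Bigl\{\frac16,\ \frac12-\alpha,\ \frac{1-\beta}2\Bigr\}.
\end{gather*}

\begin{thm}\label{intro}
Assume \textup{(A1)--(A3)}. Then \eqref{clt} holds, with $\ell$ as in Section~\ref{prelim}. If $S$ is not almost surely zero, then moreover the following is true.
\begin{enumerate}
\item If $\alpha<1/2$, then \eqref{ratio} holds uniformly for $0\le x\le n^{\kappa'}$, for every $\kappa'<\kappa$. If in addition $R$ is diagonalisable and $\alpha\ne\max\{1/3,\beta/2\}$, it holds uniformly for $0\le x=o(n^\kappa)$.
\item If $\alpha=1/2$, then \eqref{ratio} holds uniformly for $0\le x=o(\sqrt{\log n})$.
\end{enumerate}
These bounds are optimal. For all rational $0<\alpha<1/2<\beta<1$ there are an irreducible urn with these parameters and a vector $f$ such that $[0,\varepsilon n^\kappa]$ is not a normal zone for any $\varepsilon>0$. For some urns with $\alpha=1/2$ the same is true of $[0,\varepsilon\sqrt{\log n}]$.
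\end{thm}

Theorem~\ref{zone} is a more detailed version. Theorem~\ref{edge} describes the ratio at the edge of the zone, and Theorem~\ref{mdp} gives the logarithmic asymptotics of all larger deviations of $Z_n$ up to order $o(n)$.

Informally, the three terms in $\kappa$ come from three obstructions. The first is the third cumulant, as for independent summands. The second is the weight $n^{\alpha-1/2}$ that a single early draw has in $S_n$. The third is due to the large eigenvalues. The random centering removes them from the mean, but they still perturb the conditional variance by a random amount of order $n^{\beta-1}$. So the tails have phase transitions at $1/3$ and $2/3$, besides the familiar one at $1/2$.

The closest earlier work on relative errors concerns martingales, see Grama and Haeusler \cite{GH} and Fan and Shao \cite{FS}, and the elephant random walk, which is a symmetric two-colour urn with random replacements, see Fan, Hu and Ma \cite{FHM}. The general martingale bounds contain the term $x^3$ times the size of the largest increment, which here would confine $x$ to $o(n^{(1-2\alpha)/6})$ or $o((\log n)^{1/6})$. They also need a nearly constant conditional variance, and so exclude mixed normal limits. Deviations of linear order of the composition itself are studied in \cite{BWZ,Fr}.

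We start from the martingale expansion of a balanced urn, as in \cite{J2,M}, and use Cram\'er's exponential change of measure. Two further ingredients are needed. For the mixture, we tilt the draws only inside the dominant classes, and combine this with a Harnack inequality for the law of the limiting proportions (Lemma~\ref{harnack}). To pass from Laplace transforms to tails without loss, we split the urn at time $\sqrt n$ into conditionally independent sub-urns. This decomposition is familiar from the study of limit laws of large urns \cite{CMP}.

Section~\ref{main} contains the assumptions, the three theorems and examples, which include the proof of optimality. Section~\ref{tools} provides estimates for the projections and the limiting proportions. Theorem~\ref{zone} is proved in Section~\ref{pf1}, and the other two theorems in Section~\ref{pf2}.

\medskip
\noindent\textbf{Notation.} We write $|\cdot|$ for the $\ell^1$-norm, $\|\cdot\|$ for the associated operator norm, $e_i$ for the unit vectors, $\mathbf 1$ for their sum, and $t^H:=\exp(H\log t)$. Powers of vectors are taken componentwise. For a probability vector $u$ and $a\in\Rset^q$ let
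\[
\Sigma(u):=\operatorname{diag}(u)-uu^\top,\qquad \var(a,u):=a^\top\Sigma(u)a,\qquad
\Lambda(a,u):=\log\sum_iu^{(i)}e^{a^{(i)}}-a^\top u .
\]
Thus $\Lambda(a,u)=\frac12\var(a,u)+O(|a|^3)$. The variable $\cN$ is standard normal and independent of the urn, and $\Phi$ is its distribution function. Constants $c,C>0$ may change from line to line. They may depend on $R$, $X_0$, $f$ and other fixed parameters, but not on $n$, $k$ or $x$. Throughout, $n$ is large.

\section{Main results}\label{main}
\subsection{Preliminaries}\label{prelim}
We keep the first three assumptions of \cite{M} and drop the fourth, which concerns diagonalisability.
\begin{itemize}
\item[(A1)] Every column of $R$ sums to $r\in\mathbb N$.
\item[(A2)] The off-diagonal entries of $R$ are non-negative. A negative entry $R_{ii}$ divides $X_0^{(i)}$ and every entry of the $i$-th row.
\item[(A3)] Every colour appears in the urn with positive probability.
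\end{itemize}
Put $s:=|X_0|/r$ and $U_n:=X_n/|X_n|=X_n/(r(n+s))$.

\emph{The spectrum.} The matrix $H-I$ is the transposed generator of a Markov chain on the colours. Its closed communicating classes $\cC_1,\cC_2,\dots$ are the \emph{dominant classes}. Let $v_j$ be the stationary distribution on $\cC_j$, and let $\V$ be the convex hull of the $v_j$. By the theory of finite Markov chains, $\|t^H\|=t$ for $t\ge1$, the eigenvalue $1$ of $H$ is semisimple, and $\beta<1$. The spectral projection $\Pi=\lim_{t\to\infty}t^{H-I}$ maps probability vectors into $\V$, and $\Pi e_i=v_j$ for $i\in\cC_j$.

Let $P_+$ be the spectral projection of $H$ for the eigenvalues with real part above $1/2$, and let $P_-:=I-P_+$. The almost sure limits
\[
V:=\lim_{n\to\infty}U_n\in\V,\qquad W:=\lim_{n\to\infty}n^{-H}P_+X_n
\]
exist (Lemma~\ref{expansion}). We define $Z_n$ by \eqref{clt} with $\Xi:=W-\E[W]$. For diagonalisable $R$ this is exactly the residual of \cite{M}.

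\emph{The covariance.} The urn is \emph{critical} if $\alpha=1/2$. In that case let $d$ be the largest size of a Jordan block of $H$ on the line $\Re\lambda=1/2$, and put $\ell(t):=(\log t)^{2d-1}$. Otherwise put $d:=1$ and $\ell(t):=1$. Define
\[
G(t):=\begin{cases}t^{-H}P_-R,&0<t\le1,\\-t^{-H}P_+R,&t>1,\end{cases}
\qquad A_v:=\lim_{T\to\infty}\frac1{\ell(T)}\int_{1/T}^\infty G(t)\Sigma(v)G(t)^\top dt .
\]
For a non-critical urn, $G$ is square integrable. For a critical urn, the substitution $t=e^{-u}$ turns the integrand on $(0,1)$ into a sum of terms $u^je^{zu}$ with $\Re z\le0$, where $j\le2d-2$ if $\Re z=0$. So the limit exists, and the error is $O(1/\log T)$ uniformly in $v$.

Fix $f\in\Rset^q$, define $S_n$ by \eqref{clt}, and put
\[
g(t):=G(t)^\top f,\qquad\sigma^2(v):=f^\top A_vf,\qquad\sigma_*^2:=\max_{v\in\V}\sigma^2(v).
\]
The function $\sigma^2$ is a concave polynomial and is non-negative on $\V$.

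\emph{The zone.} We single out two generic situations.
\begin{itemize}
\item[(R1)] $\alpha<\max\{1/3,\beta/2\}$, and if $\beta\ge2/3$, the eigenvalues with real part $\beta$ are semisimple.
\item[(R2)] $\max\{1/3,\beta/2\}<\alpha<1/2$, and the eigenvalues with real part $\alpha$ are semisimple.
\end{itemize}
Put
\[
\zeta_n:=\begin{cases}n^\kappa&\text{under (R1) or (R2)},\\ \sqrt{\log n}&\text{if the urn is critical},\\
n^{\kappa'}&\text{otherwise, with an arbitrary fixed }\kappa'\in(0,\kappa).\end{cases}
\]

\subsection{Limit theorems for the tails}
\begin{thm}\label{zone}
Assume \textup{(A1)--(A3)}. Then $Z_n/\sqrt{n\ell(n)}$ converges in law to the Gaussian mixture $\cN(0,A_V)$. If $\sigma_*>0$, then for every sequence $0\le x_n=o(\zeta_n)$,
\[
\sup_{0\le x\le x_n}\left|\frac{\Prob(S_n>x)}{\Prob(\sigma(V)\cN>x)}-1\right|\longrightarrow0,\qquad n\to\infty .
\]
\end{thm}

Lower tails are covered by passing to $-f$.

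\begin{rem}
We call an urn critical also when all its eigenvalues with real part $1/2$ belong to non-dominant classes. In \cite{M} such urns are scaled by $\sqrt n$, but then the limit need not be mixed normal. For $R=\left(\begin{smallmatrix}1&0\\1&2\end{smallmatrix}\right)$ and $X_0=e_1$, the $L^2$-martingale convergence theorem gives a non-constant limit of $X_n^{(1)}/\sqrt n$. After centering, this limit is still bounded below.
\end{rem}

Now suppose that there is only one dominant class, so that $V=v$ is deterministic. Let $\bar g(t):=g(t)-(v^\top g(t))\mathbf 1$, and let $P_\beta$ be the spectral projection for the eigenvalues with real part $\beta$. Under (R1) define
\begin{align*}
\mu&:=\int_0^\infty\Bigl(v^\top\bar g(t)^3+\frac3t\,(\bar g(t)^2)^\top\int_0^t(t/u)^HH\Sigma(v)g(u)\,du\Bigr)dt&&\text{if }\beta\le2/3,\\
h^\top&:=\frac1r\int_0^\infty(\bar g(t)^2)^\top t^{H-I}P_\beta\,dt&&\text{if }\beta\ge2/3.
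\end{align*}
Set $\mu:=0$ if $\beta>2/3$, and $h:=0$ if $\beta<2/3$.

\begin{thm}\label{edge}
Assume \textup{(A1)--(A3)}, that there is only one dominant class, and that $\sigma^2(v)=1$.
\begin{enumerate}
\item Under \textup{(R1)}, for every fixed $M$ and uniformly for $0\le x\le Mn^\kappa$,
\begin{equation}\label{edge1}
\frac{\Prob(S_n>x)}{1-\Phi(x)}\sim\exp\Bigl(\frac{\mu x^3}{6\sqrt n}\Bigr)\,\E\Bigl[\exp\Bigl(\frac{x^2}{2n}\,h^\top n^HW\Bigr)\Bigr].
\end{equation}
\item Under \textup{(R2)}, or if the urn is critical, there is $c>0$ such that uniformly for $0\le x\le\zeta_n$,
\[
\frac{\Prob(S_n>x)}{1-\Phi(x)}=1+\frac{x^2}2\bigl(\Var(S_n)-1\bigr)+O\bigl((x/\zeta_n)^{2+c}\bigr)+o(1).
\]
In particular, if $\limsup_n\zeta_n^2|\Var(S_n)-1|>0$, then $[0,\varepsilon\zeta_n]$ is not a normal zone for any $\varepsilon>0$.
\end{enumerate}
\end{thm}

On the logarithmic scale the whole sublinear range can be treated, for every urn.

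\begin{thm}\label{mdp}
Assume \textup{(A1)--(A3)}. Let $y_n=o(n)$ and $y_n/\sqrt{n\ell(n)}\to\infty$. Then $Z_n/y_n$ satisfies the large deviation principle in $\Rset^q$ with speed and good rate function
\[
\rho_n:=\frac{y_n^2}{n\,\ell(n^2/y_n^2)},\qquad
\mathcal I(z):=\min_{v\in\V}\ \sup_{f\in\Rset^q}\Bigl(f^\top z-\frac12f^\top A_vf\Bigr).
\]
If $\sigma_*>0$, then $\log\Prob(f^\top Z_n>y_n)\sim-\rho_n/(2\sigma_*^2)$.
\end{thm}

The speed contains $\ell(n^2/y_n^2)$ in place of $\ell(n)$. For a critical urn and $y_n=n^b$ with $1/2<b<1$, the normal approximation therefore misjudges even the logarithm of the probability, by the factor $(2-2b)^{2d-1}$.

\begin{rem}
For non-critical urns outside (R1) and (R2) we obtain the exponent $\kappa$, but we do not determine the logarithmic corrections to $n^\kappa$. For particular urns or directions the corrections in Theorem~\ref{edge} vanish, and the zone may then be wider.
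\end{rem}

\subsection{Applications}
\subsubsection{P\'olya urn}
For $R=rI$ we have $Z_n=X_n-X_0-rnV$ and $A_v=r^2\Sigma(v)$. The mixed normal approximation holds for $x=o(n^{1/6})$, and $\log\Prob(Z_n^{(1)}>ry_n)\sim-2y_n^2/n$ in the range of Theorem~\ref{mdp}. Since $Z_n/n$ is bounded, that range cannot be extended to $y_n=O(n)$.

\subsubsection{Two-colour urns and optimality}
Let $a\ne b$ be positive integers with $a+b<r$, and let
\[
R=\begin{pmatrix}r-a&b\\a&r-b\end{pmatrix},\qquad\lambda:=1-\frac{a+b}r,\qquad p:=\frac b{a+b}.
\]
The eigenvalues of $H$ are $1$ and $\lambda$, and $v=(p,1-p)^\top$. Take $X_0$ proportional to $v$ with $s\ge1$. The increments of $Y_n:=(X_n^{(1)}-p|X_n|)/r$ are $\lambda(1-p)$ or $-\lambda p$, according to the colour drawn. Hence $\E[Y_n]=0$ and $\E[Y_{n+1}^2]=(1+\frac{2\lambda}{n+s})\E[Y_n^2]+\lambda^2p(1-p)$, so that
\begin{equation}\label{var2}
\frac{\E[Y_n^2]}{\lambda^2p(1-p)}=\begin{cases}\frac1{1-2\lambda}\bigl(n+s-s\prod_{j=0}^{n-1}(1+\frac{2\lambda}{j+s})\bigr),&\lambda\ne1/2,\\[3pt]
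(n+s)\sum_{j=1}^n\frac1{j+s},&\lambda=1/2.\end{cases}
\end{equation}
Put $\sigma_0^2:=\lambda^2p(1-p)/|1-2\lambda|$, omitting the denominator if $\lambda=1/2$. For $f:=(1-p,-p)^\top/(r\sigma_0)$ we have $\sigma^2(v)=1$.

If $1/3<\lambda\le1/2$, then \eqref{var2} shows that $\zeta_n^2(\Var(S_n)-1)$ has a strictly negative limit. (For $\lambda=1/2$, use $s\geq1$ and the fact that Euler's constant is less than $1$.) If $\lambda<1/3$ or $1/2<\lambda\le2/3$, the integral defining $\mu$ is elementary:
\[
\mu=\frac{\lambda^3p(1-p)(1-2p)}{\sigma_0^3\,(1-3\lambda)}\cdot\begin{cases}(1+\lambda)/(1-2\lambda),&\lambda<1/3,\\4,&1/2<\lambda\le2/3.\end{cases}
\]
If $\lambda\ge2/3$, the second factor in \eqref{edge1} equals
\[
\E\Bigl[\exp\Bigl(\frac{\lambda(1-2p)}{2\sigma_0^2}\,x^2n^{\lambda-1}Y_\infty\Bigr)\Bigr],\qquad Y_\infty:=\lim_{n\to\infty} n^{-\lambda}Y_n,
\]
and $Y_\infty$ is not constant, by \eqref{var2}. So Theorems~\ref{zone} and~\ref{edge} give the following normal zones, and in none of them can $o(\cdot)$ be replaced by a small constant multiple.
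\[
\begin{array}{c|ccccc}
\lambda&(0,\frac13)&(\frac13,\frac12)&\frac12&(\frac12,\frac23]&(\frac23,1)\\[2pt]\hline
\text{zone}&o(n^{1/6})&o(n^{1/2-\lambda})&o(\sqrt{\log n})&o(n^{1/6})&o(n^{(1-\lambda)/2})\rule{0pt}{12pt}
\end{array}
\]

For $\lambda>2/3$ the ratio is not even of Cram\'er's form $(1+o(1))\exp(n\Psi(x/\sqrt n))$, whatever the function $\Psi$. Otherwise, comparing $(n,x)$ with $(4n,2x)$ would give $K(4^\lambda u)=4K(u)$ for $u\ge0$, where $K$ is the cumulant generating function of a non-zero multiple of $Y_\infty$. This contradicts $K''(0)>0$.

Finally, let $0<\alpha<1/2<\beta<1$ be rational. Take two urns as above, with $\lambda=\alpha$ and $\lambda=\beta$, and form the tensor products of their matrices and of their initial compositions. The resulting four-colour urn is irreducible and has the normalised eigenvalues $1,\beta,\alpha,\alpha\beta$. Its two marginals are urns of the above kind, and their residuals are the marginals of $Z_n$. The first marginal has exact zone $o(n^\kappa)$ if $\alpha>\max\{1/3,\beta/2\}$, and the second one has otherwise. This proves the optimality claims of Theorem~\ref{intro}.

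\subsubsection{Cyclic urn}
Let $Re_j=e_{j+1}$, with indices modulo $q$. With $\omega:=e^{2\pi i/q}$, the vectors $u_j:=(\omega^{jk})_k$ satisfy $u_j^\top R=\omega^ju_j^\top$. If $6$ divides $q$, the urn is critical. We claim that for all other $q\ge8$ and almost every $f$, the exact normal zone is
\[
x=o\bigl(n^{\sin^2(\pi/q)}\bigr).
\]
Here $\beta=\cos(2\pi/q)>2/3$ and $2\alpha<\beta$. The last inequality is checked directly for $q\le11$, and for $q\geq12$ it follows from $2\alpha\le2\cos(\frac\pi3+\frac\pi{3q})\le1-\sqrt3/q<1-2\pi^2/q^2$. So (R1) holds with $\kappa=\sin^2(\pi/q)$.

The vector $h$ is a quadratic function of $f$. For $j=\lfloor(q+1)/2\rfloor$ and $l=q+1-j$, its complex bilinear extension takes the value $\omega(\omega-\omega^j-\omega^l)^{-1}u_1\neq0$ at $(u_j,u_l)$. Hence $h\ne0$ for almost every $f$, and then $h^\top n^HW=\Re(zn^\omega u_1^\top W)$ with some $z\ne0$. The variable $u_1^\top W$ is not constant, since it is the limit of a non-constant $L^2$-bounded martingale. As the numbers $n^{i\Im\omega}$ are dense in the unit circle, $n^{-\beta}h^\top n^HW$ has a non-constant subsequential limit. The claim now follows from \eqref{edge1}.

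\subsubsection{$m$-ary search tree and B-tree}
The urns associated with these trees, see \cite[Section 2.3]{M}, are irreducible and have $r=1$ and simple eigenvalues. Theorems~\ref{zone} and~\ref{mdp} therefore apply for every $m$, on both sides of the known phase changes, with a non-mixed normal law. Theorem~\ref{edge} applies unless $\alpha=\max\{1/3,\beta/2\}$.

\section{Components of the urn process}\label{tools}
\subsection{Projections and martingales}\label{proj}
Assumption (A3) is not used in this subsection. Let $N_k$ be the colour of the $k$-th draw and $\F_k:=\sigma(N_1,\dots,N_k)$. The martingale differences $\eta_k:=e_{N_k}-U_{k-1}$ satisfy
\begin{equation}\label{rec}
X_k=\Bigl(I+\frac H{k-1+s}\Bigr)X_{k-1}+R\eta_k .
\end{equation}
We use the Orlicz norms $\|Y\|_{\psi_p}:=\inf\{b>0:\E[\exp(|Y/b|^p)]\le2\}$ for $p=1,2$. Recall that $\E[e^{t|Y|}]\le2\exp(t^2\|Y\|_{\psi_2}^2/4)$. For martingale differences $\xi_j$ with $|\xi_j|\le2$ and deterministic matrices $M_j$, the Azuma--Hoeffding inequality gives
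\begin{equation}\label{azuma}
\Bigl\|\sum_jM_j\xi_j\Bigr\|_{\psi_2}\le C\Bigl(\sum_j\|M_j\|^2\Bigr)^{1/2}.
\end{equation}

We fix exponents $\alpha_0\ge\alpha$ and $\beta_0\ge\beta$ in one of three configurations:
\begin{itemize}
\item[(I)] $0<\alpha_0<1/3$, $\max\{1/2,2\alpha_0\}<\beta_0\le2/3$ and $\zeta_n=n^{1/6}$;
\item[(II)] $1/3<\alpha_0<\beta_0/2<1/2$ and $\zeta_n=n^{(1-\beta_0)/2}$;
\item[(III)] $2/3<\beta_0<2\alpha_0\le1$, and $\zeta_n=n^{1/2-\alpha_0}$ unless the urn is critical.
\end{itemize}
Under (R1) we take (I) if $\beta\le2/3$ and (II) otherwise, with $\alpha_0>\alpha$. Here $\beta<\beta_0<2/3$ if $\beta<2/3$, and $\beta_0=\beta$ if $\beta\ge2/3$. In all other cases we take (III) with $\beta_0>\beta$. Here $\alpha_0=\alpha$ under (R2) and for critical urns, and $\alpha_0=1/2-\kappa'$ otherwise.

Let $\lambda_0>1/2$ be smaller than all real parts of eigenvalues that exceed $1/2$. Put
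\[
\gamma(t):=t^{-\alpha_0}(1-\log t)^{d-1}\quad(t\le1),\qquad\gamma(t):=t^{-\lambda_0}\quad(t>1).
\]
Then $t^{\alpha_0}\gamma(t)$ is non-increasing, and the Jordan form of $H$ gives
\begin{equation}\label{env}
\|G(t)\|+t\|G'(t)\|\le C\gamma(t)\quad(t\ne1),\qquad\|t^H(I-\Pi)\|\le Ct^{\beta_0}\quad(t\ge1).
\end{equation}

\begin{lem}[Martingale expansions]\label{expansion}
The limits $V$ and $W$ exist. With deterministic coefficients,
\begin{align*}
\Xi&=\sum_{k\ge1}J_k\eta_k,&&\|J_k\|\le Ck^{-\lambda_0},\\
Z_n&=\sum_{k\ge1}B_{n,k}\eta_k,&&\|B_{n,k}-G(k/n)\|\le C\gamma(k/n)/k,\\
U_{k-1}-V&=b_k+\sum_{j\ge1}M_{k,j}\eta_j,&&|b_k|\le Ck^{\beta_0-1},\quad\|M_{k,j}\|\le Cj^{-1}\min\{1,j/k\}^{1-\beta_0}.
\end{align*}
The vectors $V_K:=\Pi U_K$ satisfy $V-V_K=\sum_{j>K}\Pi\eta_j/(j+s)$. For $k\ge K\ge1$,
\begin{equation}\label{condU}
|U_k-V_K|\le C(K/k)^{1-\beta_0}+|\xi_{K,k}|,
\end{equation}
where $\|\xi_{K,k}\|_{\psi_2}\le CK^{-1/2}$ conditionally on $\F_K$.
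\end{lem}

\begin{proof}
Put $T_{n,k}:=\prod_{j=k}^{n-1}(I+H/(j+s))$. We have $(I+H/(j+s))(1+1/j)^{-H}=I+O(j^{-2})$. Hence, for $1\le k\le n$,
\[
T_{n,k}=(n/k)^HD_{n,k},\qquad D_{n,k}=I+O(1/k),\qquad D_{n,k}=D_{\infty,k}+O(1/n).
\]
All these matrices are functions of $H$ and commute. By \eqref{rec}, $X_n-\E[X_n]=\sum_{k\le n}T_{n,k}R\eta_k$. Let $J_k:=k^{-H}P_+D_{\infty,k}R$. Then
\[
n^{-H}P_+X_n=P_+D_{n,1}\E[X_1]+\sum_{k\le n}J_k\eta_k+O(n^{-\lambda_0}),
\]
and the martingale on the right is bounded in $L^2$. This gives $W$ and the first expansion. The second holds with $B_{n,k}=D_{\infty,k}G(k/n)$ for $k>n$ and
\[
B_{n,k}=D_{n,k}G(k/n)+(n/k)^HP_+(D_{n,k}-D_{\infty,k})R\qquad\text{for }k\le n.
\]
The last summand is $O(1/k)$, and $\gamma\geq1$ on $(0,1]$.

For $k\ge K\ge0$, \eqref{rec} also gives
\[
U_k=\frac{K+s}{k+s}T_{k,K}U_K+\xi_{K,k},\qquad\xi_{K,k}:=\frac1{k+s}\sum_{j=K+1}^kT_{k,j}H\eta_j .
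\]
Note that $T_{k,j}\Pi=\frac{k+s}{j+s}\Pi$ and $\|T_{k,j}\|\le Ck/j$. With \eqref{azuma} and \eqref{env} this yields \eqref{condU}. It also shows that $V_k$ is a martingale with increments $\Pi\eta_k/(k+s)$. Call its limit $V$. The third expansion then holds with $b_k=(I-\Pi)\E[U_{k-1}]$ and
\begin{equation}\label{Mkj}
M_{k,j}=\frac{T_{k-1,j}(I-\Pi)H}{k-1+s}\quad(j<k),\qquad M_{k,j}=-\frac\Pi{j+s}\quad(j\ge k).
\end{equation}
Since $\|M_{k,j}\|\le Ck^{\beta_0-1}j^{-\beta_0}$ for all $j$, \eqref{azuma} gives $\|U_{k-1}-V\|_{\psi_2}\le Ck^{\beta_0-1}$. So $U_k\to V$ almost surely, by the Borel--Cantelli lemma.
\end{proof}

Suppressing $n$ in the notation, we write
\[
S_n=\sum_{k\ge1}a_k^\top\eta_k,\qquad a_k:=\frac{B_{n,k}^\top f}{\sqrt{n\ell(n)}},\qquad c_k:=\frac{\gamma(k/n)}{\sqrt{n\ell(n)}}.
\]
Then $|a_k|\le Cc_k$, $c_k\le c_1k^{-\alpha_0}$ and $\sum_kc_k^2\le C$. Moreover $c_1\zeta_n\to0$ in cases (I) and (II), and $c_1\zeta_n\asymp1$ in case (III).

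Compare the $k$-th term below with the integral over $[k/n,(k+1)/n]$. By Lemma~\ref{expansion} and \eqref{env} the error is $O(\gamma(k/n)^2/k)$, or $O(1)$ if $k=n$. So for $0\le K<n$, uniformly in $v\in\V$,
\begin{equation}\label{riemann}
\sum_{k>K}\var(B_{n,k}^\top f,v)=n\int_{(K+1)/n}^\infty\var(g(t),v)\,dt+O\Bigl(\gamma\Bigl(\frac{K+1}n\Bigr)^2\Bigr).
\end{equation}
In particular, for critical and non-critical urns alike,
\begin{equation}\label{riemann0}
\sum_{k\geq1}\var(a_k,v)=\sigma^2(v)+O(c_1^2).
\end{equation}

The exponent $\kappa$ enters through the next estimate. For $x>0$ put
\[
w:=x/\zeta_n,\qquad\bar c_k:=\sum_{j\ge1}\frac{c_j}j\min\{1,j/k\}^{1-\beta_0},\qquad\delta_k:=k^{\beta_0-1}+x\bar c_k .
\]

\begin{lem}[Error weights]\label{weights}
Fix $M$ and let $0<x\le M\zeta_n$. Then $xc_k\le C\min\{w,\delta_k\}$, and
\[
x^2c_k^2\delta_k\le Cw^2p_k,\qquad p_k:=\begin{cases}k^{-1}\min\{k/n,n/k\}^c&\text{in cases \textup{(I)} and \textup{(II)}},\\k^{-1-c}&\text{in case \textup{(III)}}.\end{cases}
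\]
In each case $\sum_kp_k\le C$.
\end{lem}

\begin{proof}
Since $c_j$ decreases, $c_k\le C\bar c_k$, and the first claim follows. We have $\alpha_0+\beta_0<1$ in case (I) and $\alpha_0+\beta_0>1$ otherwise. So $c_j\le c_1j^{-\alpha_0}$ gives
\begin{equation}\label{cbar}
\bar c_k\le Cc_1k^{-\alpha_0}\ \text{ in case (I)},\qquad\bar c_k\le Cc_1k^{\beta_0-1}\ \text{ in cases (II) and (III)}.
\end{equation}
Let $t=k/n$. Up to a constant factor, $kx^2c_k^2\delta_k/w^2$ is now at most $\gamma(t)^2(t^{\beta_0}+t^{1-\alpha_0})$ in case (I), at most $\gamma(t)^2t^{\beta_0}$ in case (II), and at most $k^{\beta_0-2\alpha_0}$ in case (III). Each of these is $O(kp_k)$ for small $c$.
\end{proof}

\begin{cor}[Weak convergence]\label{weak}
We have $S_n\stackrel{\mathcal L}{\longrightarrow}\sigma(V)\cN$, $\Var(S_n)\to\E[\sigma^2(V)]$ and $\|S_n\|_{\psi_2}\le C$.
\end{cor}

\begin{proof}
By \eqref{riemann0} and Lemma~\ref{weights} with $x=1$,
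\[
\E\Bigl|\sum_k\var(a_k,U_{k-1})-\sigma^2(V)\Bigr|\le Cc_1^2+C\sum_kc_k^2k^{\beta_0-1}\le C\zeta_n^{-2}.
\]
The increments are bounded by $Cc_1\to0$, and those with $k>n^2$ are negligible in $L^2$. As in \cite{M}, the martingale central limit theorem \cite[Corollary 3.1]{HH} applies. The last claim is \eqref{azuma}.
\end{proof}

For $0<x\le M\zeta_n$, call a law $\Q$ of the sequence of draws an \emph{$x$-tilt} if $\Q(N_k=i\mid\F_{k-1})=U_{k-1}^{(i)}e^{O(xc_k)}$ for all $i$ and $k$. Since $\sum_k c_k^2<\infty$, the density martingales of $\Q$ and $\Prob$ with respect to each other are bounded in $L^2$, so the two laws are equivalent. The $\Q$-martingale differences $\tilde\eta_k:=\eta_k-\E_\Q[\eta_k\mid\F_{k-1}]$ satisfy $|\tilde\eta_k-\eta_k|\le Cxc_k$. Hence Lemma~\ref{expansion} and \eqref{azuma} give
\begin{equation}\label{tilt}
U_{k-1}-V=\sum_jM_{k,j}\tilde\eta_j+O(\delta_k),\qquad\|U_{k-1}-V\|_{\psi_2,\Q}\le C\delta_k .
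\end{equation}

\subsection{The limiting proportions}
Bundle the balls of colour $i$ into \emph{units}, of size $|R_{ii}|$ if $R_{ii}<0$ and of size $1$ otherwise. By (A2), a draw replaces one unit by a deterministic collection of units. Following \cite{AK}, let each unit be drawn in continuous time at a rate equal to its size divided by $r$. This defines a branching process $X(t)$ whose jump chain is the urn.

Let $X(0)=y$. The process $|X(t)|/r$ is a Yule process, so the martingale $e^{-t}|X(t)|/r$ converges almost surely and in every $L^p$ to a gamma variable of shape $|y|/r$. Thus
\[
\W(y):=\lim_{t\to\infty}e^{-t}X(t)/r
\]
exists, and $V=\W(y)/|\W(y)|$. By the branching property, $\W(y+y')$ is the sum of independent copies of $\W(y)$ and $\W(y')$. If $y$ is supported on $\cC_j$, then $\W(y)$ is a gamma multiple of $v_j$.

\begin{lem}[Small balls]\label{ball}
Almost surely, $V$ lies in the relative interior of $\V$. For all $v\in\V$ and $K\ge2$,
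\[
\Prob(|V_K-v|\le C/K)\ge K^{-C}.
\]
\end{lem}

\begin{proof}
Every unit is eventually drawn. So by (A3) each dominant class almost surely receives a unit, whose descendants contribute a positive multiple of $v_j$ to $\W(X_0)$. This proves the first claim.

Dominant classes never lose balls. Hence there are a time $k_0$ and a composition $y$ with $y_j>0$ balls in each $\cC_j$ such that $\Prob(X_{k_0}=y)>0$. Let $\sum_jn_j=K-k_0$. Given $X_{k_0}=y$, the probability that exactly $n_j$ of the next $K-k_0$ draws fall in $\cC_j$, for every $j$, is
\[
\frac{(K-k_0)!}{(k_0+s)_{K-k_0}}\prod_j\frac{(y_j/r)_{n_j}}{n_j!}\ge cK^{-C}.
\]
Here $(b)_m$ is the rising factorial, and we used $(b)_m/m!\asymp(m+1)^{b-1}$. On this event $V_K=K^{-1}\sum_jn_jv_j+O(1/K)$. The second claim follows for large $K$, and for bounded $K$ it is trivial.
\end{proof}

\begin{lem}[Harnack inequality]\label{harnack}
There is $C$ such that for all $k\ge0$ and all measurable $F:\V\to[0,\infty)$,
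\[
\E[F(V)\mid\F_k]\le(k+2)^C\,\E[F(V)].
\]
\end{lem}

\begin{proof}
Extend $F$ by $F(z):=F(z/|z|)$ and put $m(y):=\E[F(\W(y))]$. Let $\mathcal R$ be the set of compositions that the urn visits with positive probability. It suffices to prove
\begin{equation}\label{harn}
m(y)\le C|y|^Cm(X_0),\qquad y\in\mathcal R,
\end{equation}
with $C$ independent of $F$. Let $\cJ(y)$ be the set of dominant classes that hold fewer than $r$ balls in $y$. This set can only shrink as the urn evolves. We fix a set $\cJ$ and prove \eqref{harn} for all $y$ with $\cJ(y)=\cJ$. By induction we may assume that it holds, with a constant $C_0\geq1$, for all proper subsets of $\cJ$. Let $A$ be the set of colours from which a class in $\cJ$ can be reached, so $A=\emptyset$ if $\cJ=\emptyset$. Let $M$ be a large integer.

\emph{Case 1: $y$ has at least $M$ units with colours in $A$.} Consider $M$ of these units. Independently, each has a descendant in a class of $\cJ$ after a time dominated by a sum of $q$ exponential variables of mean $r$. Once this has happened for $qr$ of them, some class of $\cJ$ holds at least $r$ balls. So the first time $\tau$ at which $\cJ(X(t))$ shrinks satisfies
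\[
\Prob(\tau>u)\le C_Me^{-(M-qr)u/(2r)} .
\]
Choose $M$ so large that $\E[e^{2C_0\tau}]\le C$. Since $|X(\tau)|\le e^\tau\sup_te^{-t}|X(t)|$, the inequalities of Cauchy--Schwarz and Doob give $\E[|X(\tau)|^{C_0}]\le C|y|^{C_0}$. Now \eqref{harn} follows from $m(y)=\E[m(X(\tau))]$ and the induction hypothesis.

\emph{Case 2: $y$ has fewer than $M$ such units.} There are finitely many possible restrictions of $y$ to $A$. For each of them, the set of $y\in\mathcal R$ with this restriction and with $\cJ(y)=\cJ$ has finitely many minimal elements, as has every subset of $\mathbb N_0^q$ (Dickson's lemma). So $y=y_0+y'$, where $y_0$ belongs to a fixed finite subset of $\mathcal R$, $\cJ(y_0)=\cJ$, and $y'\ge0$ vanishes on $A$.

Let $\W_0$ and $\W'$ be independent copies of $\W(y_0)$ and $\W(y')$. Let $L:=2|y|$, and let $\Psi\ge0$ be measurable. Started from $y_0$, the process makes no draw before time $\log L$ with probability $L^{-|y_0|/r}$. Therefore
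\[
\E[\Psi(\W_0/L)]\le L^{|y_0|/r}\,\E[\Psi(\W_0)].
\]
Each class outside $\cJ$ holds at least $r$ balls of $y_0$, and a gamma variable of shape at least $1$ has an independent standard exponential summand. So in law $\W_0$ has an independent summand $\sum_{\cC_j\notin\cJ}E_jv_j$, with independent standard exponential $E_j$. For every non-negative combination $z$ of these $v_j$ it follows that
\[
\E[\Psi(\W_0+z)]\le e^{|z|}\,\E[\Psi(\W_0)].
\]
The vector $\W'$ is such a combination, because $y'$ vanishes on $A$. Conditioning on $\W'$ and using both inequalities, we get
\[
m(y)=\E\Bigl[F\Bigl(\frac{\W_0+\W'}L\Bigr)\Bigr]\le L^{|y_0|/r}\,\E\Bigl[F\Bigl(\W_0+\frac{\W'}L\Bigr)\Bigr]\le L^{|y_0|/r}\,\E\bigl[e^{|\W'|/L}\bigr]\,m(y_0).
\]
The last expectation equals $(1-1/L)^{-|y'|/r}\le2$. Finally, $m(y_0)\le Cm(X_0)$ by the Markov property, since $y_0$ lies in a finite subset of $\mathcal R$.
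\end{proof}

\section{Proof of Theorem \ref{zone}}\label{pf1}
Put $\varphi_n(z):=\E[e^{zS_n}]$ and $\varphi(x):=\E[e^{x^2\sigma^2(V)/2}]$. We first compare these transforms on the real axis and then pass to the tails.

\subsection{Exponential moments}
\begin{proposition}\label{sharp}
There is $c>0$ such that $\varphi_n(x)=\varphi(x)(1+O(x/\zeta_n))$ for $0<x\le c\zeta_n$.
\end{proposition}

\begin{proof}
\emph{Step 1: a tilt inside the classes.} Partition the colours into \emph{blocks}, namely the dominant classes and the singletons of all other colours. For $k\le n$ let $\hat U_k$ be the distribution $U_{k-1}$ conditioned on the block of $N_k$. For $k>n$ let $\hat U_k:=U_{k-1}$. Define an $x$-tilt $\Q$ by
\[
\frac{d\Q}{d\Prob}:=\prod_{k\ge1}\frac{\exp(xa_k^{(N_k)})}{\sum_i\hat U_k^{(i)}\exp(xa_k^{(i)})}.
\]
Up to time $n$, the block of each draw has the same conditional law under $\Q$ as under $\Prob$. The effect of a draw on the numbers of balls in the blocks depends only on its block. So up to time $n$ these numbers form the same Markov chain under both laws, and $V_k$ is a function of this chain. We have
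\[
\varphi_n(x)=\E_\Q\Bigl[\exp\sum_k\chi_k\Bigr],\qquad\chi_k:=xa_k^\top(\hat U_k-U_{k-1})+\Lambda(xa_k,\hat U_k).
\]

Let $s_k^2$ be the conditional variance of $a_k^\top\hat U_k$ given $\F_{k-1}$. It vanishes for $k>n$. For $k\le n$ we have $G(k/n)v_j=0$, hence $|a_k^\top v_j|\le Cc_k/k$. Write $u_{\mathcal B}$ for the restriction of a vector $u$ to a block $\mathcal B$. As $V_{\mathcal B}$ is zero or a multiple of some $v_j$,
\[
s_k^2\le Cc_k\sum_{\mathcal B}|a_k^\top(U_{k-1})_{\mathcal B}|\le Cc_k^2\bigl(|U_{k-1}-V|+1/k\bigr).
\]
Put $\theta_k:=x^2c_k^2(|U_{k-1}-V|+\delta_k)$. By the law of total variance,
\begin{align*}
\E_\Q[\chi_k\mid\F_{k-1}]&=\tfrac{x^2}2\bigl(\var(a_k,U_{k-1})-s_k^2\bigr)+O(x^3c_k^3)=\tfrac{x^2}2\var(a_k,V)+O(\theta_k),\\
\Var_\Q(\chi_k\mid\F_{k-1})&\le2x^2s_k^2+Cx^4c_k^4\le C\theta_k .
\end{align*}
Let $\cM:=\sum_{k\le n}(\chi_k-\E_\Q[\chi_k\mid\F_{k-1}])$ and $K:=\lceil\zeta_n^4\rceil\le2n^{2/3}$. By \eqref{riemann0},
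\begin{equation}\label{err}
\sum_k\chi_k=\frac{x^2}2\sigma^2(V_K)+\cE,\qquad|\cE|\le|\cM|+C\sum_k\theta_k+Cx^2|V-V_K|+Cw^2 .
\end{equation}

\emph{Step 2: a tilt of the proportions.} Let $F:=\exp(x^2\sigma^2(V_K)/2)$. Under $\Prob$ and given $\F_K$, the $\psi_2$-norm of $x^2|V-V_K|$ is at most $Cx^2K^{-1/2}\le Cw^2$. So
\[
\E[e^{x^2\sigma^2(V)/2}\mid\F_K]=Fe^{O(w^2)},\qquad\E_\Q[F]=\E[F]=\varphi(x)e^{O(w^2)}.
\]
Define $\Q'$ by $d\Q'/d\Q=F/\E[F]$. Then $\varphi_n(x)=\E[F]\,\E_{\Q'}[e^\cE]$, and it suffices to prove $\|\cE\|_{\psi_1,\Q'}\le Cw$.

We have $\E_\Q[F\mid\F_k]=\E[F\mid\F_k]$ for all $k$. By the last display and Lemma~\ref{harnack}, the density of $\Q'$ with respect to $\Q$ on $\F_k$ is therefore at most $C(k+2)^C$. By Jensen's inequality, every $\F_k$-measurable $Y$ satisfies
\begin{equation}\label{transfer}
\|Y\|_{\psi_p,\Q'}\le C\log(k+2)\,\|Y\|_{\psi_p,\Q},\qquad p=1,2.
\end{equation}
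After time $K$, the laws $\Q'$ and $\Q$ have the same transition probabilities.

\emph{Step 3: the error terms.} Split the series in \eqref{tilt} into the ranges $2^l\le j<2^{l+1}$. By \eqref{azuma} and \eqref{transfer},
\[
\|U_{k-1}-V\|_{\psi_2,\Q'}\le C\delta_k+Ck^{\beta_0-1}\sum_{l\ge0}(l+1)2^{l(1/2-\beta_0)}\le C\delta_k .
\]
So $\|\theta_k\|_{\psi_2}\le Cw^2p_k$ under both $\Q$ and $\Q'$. This bounds the second term in \eqref{err}.

For the third, note that $\Pi\tilde\eta_j=\Pi\eta_j$ for $j\le n$, because $\Pi e_i$ depends only on the block of $i$. Hence
\[
x^2\|V-V_K\|_{\psi_2,\Q'}\le Cx^2K^{-1/2}+Cx^3\sum_{j>n}c_j/j\le Cw^2+Cx^3n^{-1/2}\le Cw^2 .
\]

For $\cM$ we use the following fact. If a martingale $Y$ starts at $0$, has increments $O(b)$ and satisfies $\|\langle Y\rangle\|_{\psi_2}=O(b^2)$, then $\|Y\|_{\psi_1}=O(b)$. Indeed, $\exp(\pm2Y/b-C\langle Y\rangle/b^2)$ is a supermartingale, so $\E[e^{\pm Y/b}]\le C$ by Cauchy--Schwarz.

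The part of $\cM$ with $k>K$ is a $\Q'$-martingale, and the fact applies to it with $b=w$. For $k\le K$ we have $kp_k\le Ck^{-2c'}$ for some $c'>0$, since $K\le2n^{2/3}$. Also $|\chi_k|^2\le Cx^2c_k^2\le Cw^2kp_k$, since $k\delta_k\ge1$. So the part of $\cM$ with $2^l\le k<2^{l+1}$ and $k\le K$ has $\psi_1$-norm $O(w2^{-c'l})$ under $\Q$. By \eqref{transfer} its norm under $\Q'$ is $O(w(l+1)2^{-c'l})$. Summing over $l$ gives $\|\cM\|_{\psi_1,\Q'}\le Cw$.
\end{proof}

We also need a cruder estimate that holds on a much larger range.

\begin{proposition}\label{crude}
Let $\rho=\rho_n\to\infty$ with $\rho=o(n)$, and let $\theta=\theta_n>0$ satisfy $\theta^2n\ell(n/\rho)\sim\rho$. Put $L:=\log(n/\rho)$ and $K:=\lceil\rho\min\{\rho,\sqrt L\}\rceil$. Then, with a deterministic error bound,
\[
\log\E\bigl[e^{\theta f^\top Z_n}\mid\F_K\bigr]=\tfrac12\rho\,\sigma^2(V_K)+o(\rho).
\]
Consequently $\log\E[e^{\theta f^\top Z_n}]=\frac12\rho\,\sigma_*^2+o(\rho)$.
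\end{proposition}

\begin{proof}
Note that $K/\rho\to\infty$, $\log K=o(\rho)$ and $\log(n/K)\sim L\to\infty$. Let $\varepsilon_k:=\theta\gamma(k/n)$. The quantity $(K\varepsilon_K/\rho)^2$ is $O(K/(\rho L))$ for a critical urn, and $O(\sqrt L\,(K/n)^{1-2\alpha_0})$ otherwise. In both cases $K\varepsilon_K=o(\rho)$, and so $\varepsilon_K\to0$. The first $K$ draws therefore contribute at most $C\sum_{k\le K}\varepsilon_k\le CK\varepsilon_K=o(\rho)$ to $\theta f^\top Z_n$. It remains to treat
\[
Y:=\theta\sum_{k>K}f^\top B_{n,k}\eta_k .
\]
All expectations and norms below are conditional on $\F_K$.

We have $\sum_{k>K}\varepsilon_k^2\le C\rho$. For every $M>1$,
\[
\sum_{k>K}\varepsilon_k^2(K/k)^{1-\beta_0}\le MK\varepsilon_K^2+C\rho M^{\beta_0-1},
\]
so this sum is $o(\rho)$. For fixed $p>0$, \eqref{condU} and \eqref{riemann} now give
\[
\Psi_p:=\sum_{k>K}\Lambda(p\theta B_{n,k}^\top f,U_{k-1})=\tfrac12p^2\rho\,\sigma^2(V_K)+o(\rho)+O\Bigl(\sum_{k>K}\varepsilon_k^2|\xi_{K,k-1}|\Bigr).
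\]
The last term has $\psi_2$-norm $O(\rho K^{-1/2})=o(\sqrt\rho)$. Hence $\log\E[e^{b\Psi_p}]\le\frac12bp^2\rho\,\sigma^2(V_K)+o(\rho)$ for every fixed real $b$. Since $\E[e^{pY-\Psi_p}]=1$, H\"older's inequality yields, for $p>1$,
\[
\E\bigl[e^{-p\Psi_{1/p}/(p-1)}\bigr]^{-(p-1)}\le\E[e^Y]\le\E\bigl[e^{\Psi_p/(p-1)}\bigr]^{(p-1)/p}.
\]
So up to $o(\rho)$, the value $\log\E[e^Y]$ lies between $\rho\sigma^2(V_K)/(2p)$ and $p\rho\sigma^2(V_K)/2$. Let $p\downarrow1$. The unconditional statement follows from Lemma~\ref{ball}, because $\log K=o(\rho)$.
\end{proof}

\subsection{From exponential moments to tails}
In this subsection we assume that $\sigma_*=1$ and that $x=x_n\to\infty$ with $x=O(\zeta_n)$.

\begin{lem}[Smoothing]\label{smooth}
For every fixed $M$, all large $n$ and all real $u$ with $|u|\le Mx$,
\[
|\varphi_n(x+iu)|\le\bigl(e^{-cu^2}+e^{-cx^2}\bigr)\varphi_n(x).
\]
\end{lem}

\begin{proof}
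Call an event $A$ \emph{negligible} if $\E[e^{xS_n};A]\le e^{-cx^2}\varphi_n(x)$. We have $\varphi_n(x)\ge1$ and $\varphi_n(2x)\le e^{Cx^2}$. So by Cauchy--Schwarz, $A$ is negligible if $x^{-2}\log\Prob(A)\to-\infty$. We construct a $\sigma$-field $\mathcal G$ such that, outside a negligible event in $\mathcal G$,
\begin{equation}\label{condcf}
\bigl|\E[e^{(x+iu)S_n}\mid\mathcal G]\bigr|\le e^{-cu^2}\,\E[e^{xS_n}\mid\mathcal G].
\end{equation}
This implies the lemma.

\emph{The state at time $\nu:=\lfloor\sqrt n\rfloor$.} Apply Proposition~\ref{crude} with $\rho=x^2$ and $\theta=x/\sqrt{n\ell(n)}$. Then $K/x^2\to\infty$ and $K=o(\nu)$, and the event $\{\sigma^2(V_K)<1/2\}$ is negligible. For fixed $\delta>0$, \eqref{condU} gives $\Prob(|U_\nu-V_K|>\delta)\le2e^{-cK}$, so this event is negligible too.

Let $\mathcal D$ be the set of dominant classes to which $U_\nu$ gives mass at least $\delta$, and let $\V_{\mathcal D}$ be the corresponding face of $\V$. If $|U_\nu-V_K|\le\delta$, then $V_K$ is within $4q\delta$ of $\V_{\mathcal D}$. Choose $\delta$ small. After discarding a negligible event in $\F_\nu$, we may then assume that $\sigma^2$ does not vanish identically on $\V_{\mathcal D}$. By concavity, it is positive on the relative interior of $\V_{\mathcal D}$.

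\emph{Sub-urns.} Condition on $\F_\nu$. Divide the units present into $\lfloor c\nu\rfloor$ \emph{small groups}, each with one unit from every class in $\mathcal D$, and one further group that holds the rest. Descendants stay in the group of their ancestor. Each draw adds $r$ balls to the group drawn, so the sequence of groups drawn is a classical P\'olya urn. Observed at their own draws, the groups are urns $X^b$ with matrix $R$, independent of each other and of that sequence.

Let $\mathcal G$ be generated by $\F_\nu$ and the sequence of groups drawn. Let $\pi_b$ be the limiting frequency of group $b$, and let $L_b$ be the number of draws from it up to time $n$. The vector $\pi$ is Dirichlet distributed, and given $\pi$ the vector $(L_b)$ is multinomial with parameters $n-\nu$ and $\pi$. By the definition of $W$ we have $W=\sum_b\pi_b^HW^b$, where the superscript $b$ refers to the urn $X^b$. So up to a constant, $S_n$ is the sum of the variables
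\[
Y_b:=\frac{f^\top\bigl(X^b_{L_b}-(n\pi_b)^HW^b\bigr)}{\sqrt{n\ell(n)}},
\]
and these are independent given $\mathcal G$.

\emph{Good groups.} Fix a small $\delta'>0$. Call a small group \emph{good} if $\nu/2\le n\pi_b\le5\nu$ and $|L_b-n\pi_b|\le\delta'\sqrt\nu$. We claim that at least $c\nu$ groups are good, except with probability $O(\sqrt n\,e^{-c\nu})$. This exceptional event is negligible.

To see this, write $\pi$ as a normalised vector of independent gamma variables, of total shape $\nu+s$. Except with probability $O(e^{-c\nu})$, their sum lies in $[\nu/2,2\nu]$, and for at least $c\nu$ small groups the gamma variable lies in $[1,2]$. These groups satisfy the first condition. Given $\pi$, the $L_b$ are independent Poisson variables with means $(n-\nu)\pi_b$, conditioned on an event of probability at least $c/\sqrt n$. For each of the groups just found, the Poisson variable satisfies the second condition with probability at least $c$. The claim follows from Hoeffding's inequality.

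\emph{The contribution of a good group.} We have
\[
\sqrt{n\ell(n)}\,\bigl(Y_b-\E[Y_b\mid\mathcal G]\bigr)=f^\top Z^b_{L_b}+f^\top\bigl(L_b^H-(n\pi_b)^H\bigr)\Xi^b .
\]
The map $t\mapsto t^H$ is Lipschitz on $[1,\infty)$, so for a good group the last term has conditional $\psi_2$-norm at most $C\delta'\sqrt\nu$. A small group has only finitely many possible initial compositions, and $V^b$ lies in the relative interior of $\V_{\mathcal D}$. So by Corollary~\ref{weak}, the conditional standard deviation and $\psi_2$-norm of $f^\top Z^b_{L_b}$ are both of order $\sqrt{\nu\ell(n)}$.

For small $\delta'$, the variable $\sqrt\nu(Y_b-\E[Y_b\mid\mathcal G])$ therefore has conditional variance at least $c$ and conditional $\psi_2$-norm at most $C$. Its conditional cumulant generating function is thus analytic and bounded on a fixed disc around $0$. On a smaller fixed disc, the real part of its second derivative is at least $c/2$. Since $|x+iu|=O(n^{1/6})=o(\sqrt\nu)$, Taylor's formula in $u$ gives
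\[
\bigl|\E[e^{(x+iu)Y_b}\mid\mathcal G]\bigr|\le e^{-cu^2/(4\nu)}\,\E[e^{xY_b}\mid\mathcal G].
\]
For all other groups this holds with the factor $1$. The product over the groups is \eqref{condcf}.
\end{proof}

Put $\Gamma_n(x):=e^{-x^2/2}\varphi_n(x)$. The next proof uses a standard device from local limit theory, cf.\ \cite[Chapter 10]{Br}.

\begin{lem}[Inversion]\label{inversion}
If $\Gamma_n(x+t)/\Gamma_n(x)\to1$ for every fixed real $t$, then
\[
\Prob(S_n>x)\sim\Gamma_n(x)(1-\Phi(x)).
\]
\end{lem}

\begin{proof}
Let $\tilde\E$ denote expectation under the law with density $e^{xS_n}/\varphi_n(x)$, and let $Y:=S_n-x$. Then $\tilde\E[e^{tY}]=e^{t^2/2}\Gamma_n(x+t)/\Gamma_n(x)\to e^{t^2/2}$. Hence $\tilde\E[e^{iuY}]\to e^{-u^2/2}$ for every real $u$. Let $k$ be continuous and integrable, with compactly supported Fourier transform $\hat k$. By Lemma~\ref{smooth} and dominated convergence,
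\[
x\,\tilde\E[k(xY)]=\frac1{2\pi}\int\hat k(u/x)\,\tilde\E[e^{iuY}]\,du\longrightarrow\frac1{\sqrt{2\pi}}\int k(y)\,dy .
\]
Apply this to $k(y)=e^{ity}k_0(y)$ for every real $t$, where
\[
k_0(y):=\frac{\sin^2y}{y^2}+\frac{\sin^2(y+1)}{(y+1)^2}\ge\frac c{1+y^2}.
\]
By L\'evy's continuity theorem, the convergence extends to every $k$ for which $k/k_0$ is bounded and almost everywhere continuous. Taking $k(y)=e^{-y}1_{\{y>0\}}$, we obtain
\[
\Prob(S_n>x)=\varphi_n(x)e^{-x^2}\,\tilde\E[k(xY)]\sim\Gamma_n(x)\frac{e^{-x^2/2}}{x\sqrt{2\pi}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{zone}]
Weak convergence follows from Corollary~\ref{weak} and the Cram\'er--Wold device. Rescale $f$ so that $\sigma_*=1$. By concavity and Lemma~\ref{ball}, $\sigma(V)>0$ almost surely. So the limit has a continuous and positive tail function, and the ratio tends to $1$ uniformly for bounded $x$. It remains to treat sequences $x\to\infty$ with $x=o(\zeta_n)$.

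Put $\Delta:=1-\sigma^2(V)$ and $\Gamma(x):=e^{-x^2/2}\varphi(x)=\E[e^{-x^2\Delta/2}]$. Apply Lemma~\ref{ball} to a maximiser of $\sigma^2$ and to $K=\lceil x^4\rceil$. Given $\F_K$, we have $|V-V_K|\le Cx^{-2}$ with probability at least $1/2$. Hence $\Gamma(x)\ge x^{-C}$.

The event $\{\Delta>x^{-3/2}\}$ contributes at most $e^{-\sqrt x/3}$ to $\Gamma(x+t)$, for fixed $t$. It contributes at most $e^{-x^2/2-\sqrt x/2}$ to $\Prob(\sigma(V)\cN>x)$. On its complement, $(x+t)^2\Delta=x^2\Delta+o(1)$ and $x^2/\sigma^2(V)=x^2+x^2\Delta+o(1)$. Therefore
\[
\Gamma(x+t)\sim\Gamma(x),\qquad\Prob(\sigma(V)\cN>x)\sim\Gamma(x)(1-\Phi(x)).
\]
By Proposition~\ref{sharp}, $\Gamma_n(x+t)\sim\Gamma(x+t)$ for every fixed $t$. Lemma~\ref{inversion} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{edge} and \ref{mdp}}\label{pf2}
\begin{proof}[Proof of Theorem \ref{edge}]
For bounded $x$ both claims follow from Corollary~\ref{weak}. So let $x\to\infty$ with $x=O(\zeta_n)$. We now use the $x$-tilt $\Q$ for which $\Q(N_k=i\mid\F_{k-1})$ is proportional to $U_{k-1}^{(i)}\exp(xa_k^{(i)})$. Then
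\[
\Gamma_n(x)=\E_\Q[e^\cE],\qquad\cE:=\sum_k\Lambda(xa_k,U_{k-1})-\frac{x^2}2=\frac{x^2}2\Bigl(\sum_k\var(a_k,v)-1\Bigr)+\sum_k\cE_k,
\]
where $\cE_k:=\Lambda(xa_k,U_{k-1})-\frac{x^2}2\var(a_k,v)$. By \eqref{riemann0}, \eqref{tilt} and Lemma~\ref{weights},
\begin{equation}\label{Ek}
\|\cE_k\|_{\psi_2,\Q}\le Cw^2p_k,\qquad\|\cE\|_{\psi_2,\Q}\le Cw^2 .
\end{equation}
In particular $\Gamma_n(x)\asymp1$, and the variables $e^\cE$ are uniformly integrable.

\emph{Part 1.} We are in case (I) or (II), so $xc_1\to0$. Also $\sum_kp_k\varepsilon_k\to0$ for every fixed null sequence $(\varepsilon_k)$. By \eqref{cbar} it follows that $\sum_kp_k\delta_k\to0$. With $\bar a:=a-(v^\top a)\mathbf 1$, Taylor's formula gives
\[
\Lambda(a,u)=\tfrac12\var(a,v)+\tfrac12(\bar a^2)^\top(u-v)+\tfrac16v^\top\bar a^3+O\bigl(|a|^2|u-v|^2+|a|^4\bigr).
\]
For $(a,u)=(xa_k,U_{k-1})$ the remainder has $L^1(\Q)$-norm $O(p_k\delta_k)$. Hence $\cE=\cE'+\cE''+o(1)$ in $L^1(\Q)$, where
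\begin{align*}
\cE'&:=\frac{x^3}6\sum_kv^\top\bar a_k^3+\frac{x^2}2\sum_k(\bar a_k^2)^\top\sum_{j<k}M_{k,j}(\eta_j-\tilde\eta_j),\\
\cE''&:=\frac{x^2}2\sum_k(\bar a_k^2)^\top\Bigl(b_k+\sum_{j<k}M_{k,j}\tilde\eta_j\Bigr).
\end{align*}
The terms with $j\ge k$ are absent because now $\Pi=v\mathbf 1^\top$, so that $\Pi\eta_j=0$.

In case (II), \eqref{cbar} gives $\cE'=O(xc_1)=o(1)$. In case (I), insert \eqref{Mkj} and
\[
\eta_j-\tilde\eta_j=x\Sigma(v)a_j+O\bigl(xc_j(|U_{j-1}-v|+xc_j)\bigr).
\]
The main terms give $x^3/(6\sqrt n)$ times Riemann sums for $\mu$, in the variables $t=k/n$ and $u=j/n$. The summands are dominated by multiples of $\gamma(t)^3$ and of $\gamma(t)^2t^{\beta_0-1}u^{-\alpha_0-\beta_0}$. These functions decrease in each variable and are integrable on $(0,\infty)$ and on $\{0<u<t\}$, respectively. In $L^1(\Q)$ the error terms carry an extra factor $\delta_j$, which is bounded and tends to $0$ for fixed $u$. By dominated convergence, in both cases,
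\[
\cE'=\frac{\mu x^3}{6\sqrt n}+o(1)\qquad\text{in }L^1(\Q).
\]

If $\beta<2/3$, then $\E_\Q|\cE''|\le Cx^2n^{\beta_0-1}\to0$. Now let $\beta=\beta_0\ge2/3$. As $k\to\infty$ we have $k^H(I-\Pi)=k^HP_\beta+o(k^\beta)$. So for fixed $j$,
\[
M_{k,j}=r^{-1}k^{H-I}P_\beta J_j+o(k^{\beta-1}),\qquad b_k=r^{-1}k^{H-I}P_\beta\E[W]+o(k^{\beta-1}).
\]
The first error is also $O(k^{\beta-1}j^{-\beta})$, uniformly in $j$. Put $\tilde W:=\E[W]+\sum_jJ_j\tilde\eta_j$. Since the $\tilde\eta_j$ are orthogonal,
\[
b_k+\sum_{j<k}M_{k,j}\tilde\eta_j=r^{-1}k^{H-I}P_\beta\tilde W+o(k^{\beta-1})\qquad\text{in }L^2(\Q),
\]
uniformly in $n$ and $x$. Write $k^{H-I}=(k/n)^{H-I}n^{H-I}$. We obtain a Riemann sum with the integrable majorant $C\gamma(t)^2t^{\beta-1}$, and so
\[
\cE''=\frac{x^2}{2n}h^\top n^H\tilde W+o(1)\qquad\text{in }L^1(\Q).
\]
The row vectors $x^2n^{-1}h^\top n^H$ are bounded. The law of $\tilde W$ under $\Q$ converges to the law of $W$ under $\Prob$. Indeed, the tilt of any fixed number of draws vanishes because $xc_1\to0$, and the tail of the series is uniformly small in $L^2$.

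By uniform integrability, $\Gamma_n(x)$ is asymptotic to the right-hand side of \eqref{edge1}. That expression changes by a factor $1+o(1)$ when $x$ is replaced by $x+t$. So Lemma~\ref{inversion} proves part 1.

\emph{Part 2.} We are in case (III), where $p_k=k^{-1-c}$. By \eqref{Ek}, deleting the terms $\cE_k$ with $k>K$ changes $\E_\Q[e^\cE]$ by $O(K^{-c})$. What remains equals
\[
\exp\Bigl(\frac{x^2}2\Bigl(\sum_{k>K}\var(a_k,v)-1\Bigr)\Bigr)\,\E\Bigl[\exp\Bigl(x\sum_{k\le K}a_k^\top\eta_k\Bigr)\Bigr].
\]
By \eqref{riemann0}, its logarithmic derivative in $x$ is $O(K/\zeta_n)$. Letting first $n$ and then $K$ tend to infinity, we see that Lemma~\ref{inversion} applies.

It remains to expand $\Gamma_n(x)$ for $w\le1$. Since $\alpha_0>1/3$, we have $\sum_kx^3c_k^3\le Cw^3$. So \eqref{Ek} gives
\[
\Gamma_n(x)=1+\E_\Q[\cE]+O(w^4)=1+\frac{x^2}2\Bigl(\sum_k\E_\Q[\var(a_k,U_{k-1})]-1\Bigr)+O(w^3).
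\]
With $\E$ in place of $\E_\Q$, the sum is $\Var(S_n)$. For the terms with $k>K$ this replacement costs $O(w^2K^{-c})$, by \eqref{tilt} and Lemma~\ref{weights}. For the other terms it costs $O(K^2w^3)$, since $\Q$ and $\Prob$ have total variation distance $O(Kw)$ on $\F_K$. The choice $K=\lceil w^{-1/4}\rceil$ proves part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mdp}]
Let $T:=n^2/y_n^2$. Then $T\to\infty$ and $T\le n$, so $\rho_n\to\infty$ and $\rho_n=o(n)$. Since $n/\rho_n=T\ell(T)$ and $\ell(T\ell(T))\sim\ell(T)$, Proposition~\ref{crude} applies with $\theta=\rho_n/y_n$. For every $f$ it gives
\[
\frac1{\rho_n}\log\E\bigl[e^{\rho_nf^\top Z_n/y_n}\bigr]\longrightarrow\frac12\max_{v\in\V}f^\top A_vf .
\]
We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}: if such a limit is finite everywhere, its Legendre transform is a good rate function for the upper bound, and if the limit is also differentiable, the lower bound holds as well.

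The function $f^\top z-\frac12f^\top A_vf$ is continuous, concave in $f$ and convex in $v$, and $\V$ is compact and convex. By the minimax theorem, the Legendre transform is $\mathcal I$. This proves the upper bound.

The limit above need not be differentiable. For the lower bound, fix $v\in\V$ and condition on the event $\{|V_K-v|\le C/K\}$. By Lemma~\ref{ball} it has probability $e^{-o(\rho_n)}$. By Proposition~\ref{crude}, the limit under the conditioned law is the smooth function $\frac12f^\top A_vf$. So the lower bound holds with the rate $\sup_f(f^\top z-\frac12f^\top A_vf)$. Optimising over $v$ gives $\mathcal I$.

The last claim follows from the one-dimensional G\"artner--Ellis theorem, with the limit $t\mapsto t^2\sigma_*^2/2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39 (1968), 1801--1817.
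\bibitem{Br} L. Breiman. \emph{Probability}. Addison-Wesley, 1968.
\bibitem{BWZ} A. Budhiraja, A. Waterbury and P. Zoubouloglou. Large deviations for empirical measures of self-interacting Markov chains. arXiv:2304.01384.
\bibitem{CMP} B. Chauvin, C. Mailler and N. Pouyanne. Smoothing equations for large P\'olya urns. \emph{J. Theoret. Probab.} 28 (2015), 923--957.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.
\bibitem{FHM} X. Fan, H. Hu and X. Ma. Cram\'er moderate deviations for the elephant random walk. arXiv:2003.12937.
\bibitem{FS} X. Fan and Q.-M. Shao. Cram\'er's moderate deviations for martingales with applications. arXiv:2204.02562.
\bibitem{Fr} S. Franchini. Large deviations for generalized P\'olya urns with arbitrary urn function. arXiv:1412.5762.
\bibitem{GH} I. Grama and E. Haeusler. Large deviations for martingales via Cram\'er's method. \emph{Stochastic Process. Appl.} 85 (2000), 279--293.
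\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{J} S. Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} 110 (2004), 177--245.
\bibitem{J2} S. Janson. Mean and variance of balanced P\'olya urns. arXiv:1602.06203.
\bibitem{KKM} K. Kolesko, A. Ko{\l}odziejska and M. Meiners. Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414.
\bibitem{M} N. M\"uller. Central limit theorem analogues for multicolour urn models. arXiv:1604.02964.
\bibitem{MN} N. M\"uller and R. Neininger. Refined asymptotics for the composition of cyclic urns. \emph{Electron. J. Probab.} 23 (2018).
\bibitem{Pou} N. Pouyanne. An algebraic approach to P\'olya processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 293--323.
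\end{thebibliography}

\end{document}
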